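\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\rr{{\bf R}}
\def\om{\omega}
\def\al{\alpha}
\def\ep{\epsilon}
\def\la{\lambda}
\def\si{\sigma}
\def\su{\subseteq}
\def\se{\setminus}
\def\res{\upharpoonright}
\def\cantor{2^\omega}
\def\cont{{\mathfrak c}}
\def\strat{{\cal S}}
\def\pp{{\mathbb P}}
\def\qq{{\mathbb Q}}
\def\pf{\par{\bf Proof.\ \ }}
\def\qed{\nopagebreak\par\noindent$\blacksquare$\par}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
{\bf\Large A set of reals of outer measure one on which every
finitely additive measure is measurable}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

Identify subsets of $\om$ with points of $\cantor$, and let $\la$ be the
usual measure on $\cantor$, which is isomorphic to Lebesgue measure on
$[0,1]$. A function is measurable on a set $X\su\cantor$ if it agrees on
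$X$ with a $\la$-measurable function. The set $X$ carries the subspace
measure $E\cap X\mapsto\la^*(E\cap X)$. By a {\it charge} we mean a
finitely additive probability measure on all subsets of $\om$ which
vanishes on finite sets. Thus a charge is a real function on $\cantor$.
The two-valued charges are the nonprincipal ultrafilters, and
Sierpi\'nski \cite{sier} showed that none of them is measurable.

The vertical and horizontal sections of a function $f(x,y)$ are
$f_x=f(x,\cdot)$ and $f^y=f(\cdot,y)$. By an argument of Lebesgue
\cite{leb}, a function on the plane with continuous vertical sections and
measurable horizontal sections is measurable. Laczkovich and Miller
\cite{lm} proved that this becomes independent of ZFC when continuity in
$y$ refers to the density topology. That topology is not separable,
whereas Lebesgue's argument recovers $f$ from a countable dense set of
values of $y$. So one may ask what happens when $y$ ranges over a
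separable compact space. The horizontal sections then form a pointwise
compact set, the closure of a single sequence of measurable functions.

The basic theorem on such sets is due to Fremlin \cite{f75}. For Lebesgue
measure, and more generally for perfect probability measures, a pointwise
compact set of measurable functions is compact for convergence in measure.
Some hypothesis on the measure is needed. Talagrand \cite{t80} extended
$\la$ to a measure for which all nonprincipal ultrafilters have measure
one. Fremlin and Talagrand \cite{ft} showed that all charges are
measurable for this extension. They deduced that a bounded scalarly
measurable function into $\ell^\infty$ need not be Pettis integrable, and
that the range of a Pettis integral need not be totally bounded. The
latter answered a question of Pettis \cite{pet}.

Talagrand's measure is made by adjoining $2^\cont$ new null sets, while
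the null sets of a set of reals are generated by $\cont$ Borel sets.
Fremlin \cite[463Z(b)]{fmt} asked whether his theorem holds for the
subspace measure on every subset of $[0,1]$ of outer measure one. We show
that this is independent of ZFC, and that all the examples just mentioned
can occur on a set of reals. By the Cohen model we mean the result of
adding $\om_2$ Cohen reals to a model of GCH.

\begin{theorem}\label{main}
After adding $\om_1$ random reals to the Cohen model, there is a set
$X\su\cantor$ of outer measure one such that every charge is constant
almost everywhere on $X$, and every nonprincipal ultrafilter meets $X$ in
a null set.
\end{theorem}

\begin{theorem}\label{cons}
Give such a set $X$ the subspace measure.
\begin{description}
\item[{\rm (i)}] There is a pointwise compact convex set of measurable
functions on $X$ which is not compact for convergence in measure.
\item[{\rm (ii)}] There are a Radon probability measure on $\beta\om$ and
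a function $f:X\times\beta\om\to\{0,1\}$ such that every $f_x$ is
continuous and every $f^y$ is measurable, but $f$ is not measurable for
the completed product measure.
\item[{\rm (iii)}] There is a bounded scalarly measurable function from
$X$ to $\ell^\infty$ which is not Pettis integrable.
\item[{\rm (iv)}] There is a bounded Pettis integrable function from
$X\times X$ to $\ell^\infty$ whose indefinite integral does not have
totally bounded range.
\end{description}
\end{theorem}

\begin{theorem}\label{pos}
Suppose that $\rr$ is not the union of fewer than $\cont$ meager sets, as
is the case in the Cohen model. Then for every $X\su\cantor$, each
pointwise compact set of measurable functions on $X$ is compact for
convergence in measure.
\end{theorem}

\begin{theorem}\label{fub}
After adding $\om_2$ random reals to the Cohen model, both of the
following hold.
\begin{description}
\item[{\rm (i)}] If $f:[0,1]^2\to[0,1]$ has measurable sections and both
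its iterated integrals exist, then they are equal.
\item[{\rm (ii)}] Some nonmeasurable function on the plane has
approximately continuous vertical sections and measurable horizontal
sections.
\end{description}
\end{theorem}

{\bf Remarks.} Theorem \ref{main} is the main result. Theorem \ref{pos}
is included so that the independence proof is complete. Under CH or
Martin's Axiom its conclusion is known (Talagrand \cite{t84}; see
\cite[536C]{fmt}), and we only combine the known argument with a fact
from Bartoszy\'nski and Shelah \cite{bs}. The closest earlier
independence result is that of Shelah and Fremlin \cite{sf}. In their
model a countable, relatively pointwise compact set of Lebesgue measurable
functions fails to be stable in Talagrand's sense. By Fremlin's theorem
that set is still relatively compact in measure.

Laczkovich and Miller observed at the end of \cite{lm} that the failure of
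(i) in Theorem \ref{fub} implies (ii). Theorem \ref{fub} shows that this
implication cannot be reversed. For more on such Fubini properties see
Ciesielski and Laczkovich \cite{cl}.

The proof of Theorem \ref{main} has two parts. First we find a set $T$ of
only $\om_1$ reals on which any countably many charges take their
essentially least values simultaneously, on a set of outer measure one.
This leaves just $2^{\om_1}$ exceptional sets to be made null. The Cohen
reals then supply enough null sets to do so. The idea of pushing all
charges down to their least values comes from \cite{ft}, and the proof of
Theorem \ref{cons} follows that paper. What is new in the first part is
that it is carried out inside a set of size less than $\cont$, which
cannot be closed under countable operations. For this we use the familiar
device of guessing names for a random extension with a Cohen real; see
Pawlikowski \cite{paw} and \cite[Chapter 3]{bj}. Null sets coded by Cohen
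reals were used by Kumar and Shelah \cite{ks}, in a different forcing, to
prescribe the null ideal of a set of reals.

\bigskip
{\bf Proof of Theorem \ref{main}.}
Let $M$ be a countable transitive model of ZFC+GCH, and let
$\langle c_\al:\al<\om_2\rangle$ be Cohen generic over $M$. Put
$$M_0=M[c_\al:\al<\om_1],\qquad M_1=M[c_\al:\al<\om_2].$$
Let $G\in2^{\om\times\kappa}$ be generic over $M_1$ for the measure
algebra. Here $\kappa=\om_1$; the value $\kappa=\om_2$ will be needed for
Theorem \ref{fub}. We regard points of $2^{\om\times\kappa}$ as matrices
with rows indexed by $\om$ and columns by $\kappa$, and write $w\res I$
for the restriction of $w$ to the columns in $I$. Unless we say otherwise
we work in $M_1[G]$. The following facts are standard; see Kunen
\cite{kun} or \cite{bj}.

\begin{enumerate}
\item All these models have the same cardinals. CH holds in $M_0$, and
$2^\om=2^{\om_1}=\om_2$ holds in $M_1[G]$.
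\item A meager set coded in $M_1$ contains only countably many of the
$c_\al$.
\item $G$ belongs to every Baire set of measure one coded in $M_1$. Each
point of a Polish space coded in $M_1$ is the value at $G\res I$ of a
Borel function coded in $M_1$, for some countable $I\in M_1$. For each
null set $N\su\cantor$ there are a countable $I\in M_1$ and a Borel null
set $B\su2^{\om\times I}\times\cantor$ coded in $M_1$ such that
$\{G\res I\}\times N\su B$.
\item $\cantor\cap M_1$ has outer measure one in $M_1[G]$.
\end{enumerate}

\begin{lemma}\label{luzin}
There are a set $A\su\cantor$ of outer measure one and null sets $N_\al$
$(\al<\om_2)$ such that each $a\in A$ belongs to all but countably many
of the $N_\al$.
\end{lemma}

\pf Take a dense $G_\delta$ null set $W$ coded in $M$. Let
$A=\cantor\cap M_1$ and $N_\al=W+c_\al$, with addition mod 2. If $a\in A$
and $a\notin N_\al$, then $c_\al$ lies in the meager set
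$a+(\cantor\se W)$. Now apply Facts 2 and 4.
\qed

\medskip
From now on $\kappa=\om_1$. Let $Y=2^{\om_1}$ with its usual measure, so
that a matrix $w$ is a sequence of rows $w(n)\in Y$. A {\it strategy} is a
sequence $\si=\langle\si_n:n\in\om\rangle$ of continuous functions
$\si_n:Y^{n+1}\to\{0,1\}$ such that for all $y_0,\dots,y_{n-1}\in Y$ the
set
$$\{y\in Y:\si_n(y_0,\dots,y_{n-1},y)=1\}$$
has measure $1/2$. Each $\si_n$ depends on finitely many coordinates and
so is coded by a finite object. The {\it outcome} $\si(w)\in\cantor$ is
defined by
$$\si(w)(n)=\si_n(w(0),\dots,w(n)).$$
The {\it support} of $\si$ is the countable set of those $\eta<\om_1$ such
that some $\si_n$ depends on coordinate $\eta$ of its {\it last} argument.
Dependence on the earlier arguments is not counted.

Let $\strat_\xi$ be the set of strategies in $M_0$ whose support is
disjoint from $\xi$. It is nonempty, since we may take
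$\si_n(y_0,\dots,y_n)=y_n(\xi)$. Define
$$T=\{\si(G):\si\in\strat_0\}.$$
As CH holds in $M_0$, we have $|T|\le\om_1$. Replacing finitely many of
the $\si_n$ by $1-\si_n$ shows that $T$ is closed under finite changes.

\begin{lemma}\label{avoid}
For every null set $N\su\cantor$ there is $\xi<\om_1$ such that
$\si(G)\notin N$ for all $\si\in\strat_\xi$.
\end{lemma}

\pf Take $I$ and $B$ as in Fact 3, and take $\xi$ with $I\su\xi$. Let
$\si\in\strat_\xi$. Given $w\res\xi$ and the rows $w(0),\dots,w(n-1)$, the
bit $\si(w)(n)$ equals 1 with probability $1/2$. Hence $\si(w)$ has
distribution $\la$ and is independent of $w\res\xi$. It follows that
$\{w:(w\res I,\si(w))\in B\}$ is null. This set is coded in $M_1$, so it
does not contain $G$.
\qed

\medskip
For a charge $\nu$ and $\xi<\om_1$ put
$$m_\xi(\nu)=\inf\{\nu(\si(G)):\si\in\strat_\xi\}.$$
This is a nondecreasing function of $\xi$, so it is eventually equal to a
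constant $m(\nu)$. Let
$$T_\nu=\{x\in T:\nu(x)=m(\nu)\}.$$
Our aim is to show that countably many sets $T_\nu$ always have an
intersection of outer measure one.

Strategies can be combined as follows. Suppose that
$\si^0,\dots,\si^{k-1}\in\strat_\xi$ have pairwise disjoint supports, and
that $L\su2^k$ has exactly $2^{k-1}$ elements. Once the first $n$
arguments are fixed, $\si^0_n,\dots,\si^{k-1}_n$ are independent fair
bits as functions of the last argument. Therefore
\begin{equation}\label{comb}
\si_n=\chi_L(\si^0_n,\dots,\si^{k-1}_n)
\end{equation}
defines a member of $\strat_\xi$.

A {\it configuration} from a set $\Theta$ of strategies is a tuple
$e=(\si^0,\dots,\si^{k-1},L)$ such that $k\ge1$, the $\si^i\in\Theta$ have
pairwise disjoint supports, and $L\su2^k$ has {\it more} than $2^{k-1}$
elements. Put
$$[e]=\{n:\langle\si^i(G)(n):i<k\rangle\in L\}.$$
Write $e'\le e$ if $e'=(\si^0,\dots,\si^{k'-1},L')$, where $k'\ge k$, the
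first $k$ strategies are those of $e$, and $L'\su L\times2^{k'-k}$. In
that case $[e']\su[e]$.

\begin{lemma}\label{dense}
Let $\nu$ be a charge with $m_\xi(\nu)=m(\nu)$, and let $\ep>0$. For each
configuration $e$ from $\strat_\xi$ there is a configuration $e'\le e$
from $\strat_\xi$ such that $\nu([e'])<m(\nu)+\ep$.
\end{lemma}

\pf Write $m=m(\nu)$ and $e=(\si^0,\dots,\si^{k-1},L)$. We have
$m_\zeta(\nu)=m$ for all $\zeta\ge\xi$. So for $i\ge k$ we can choose
$\si^i\in\strat_\xi$, with support above the supports of
$\si^0,\dots,\si^{i-1}$, such that $\nu(\si^i(G))<m+1/i$. This infinite
sequence need not belong to $M_0$, but its finite parts do. For clopen
$B\su\cantor$ define
$$\pi(B)=\nu\bigl(\{n:\langle\si^i(G)(n):i\in\om\rangle\in B\}\bigr).$$
Then $\pi$ extends to a Borel probability measure on $\cantor$. Let $g$ be
the density, with respect to $\la$, of its absolutely continuous part.

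A clopen set of measure at least $1/2$ contains a clopen set of measure
exactly $1/2$. So by (\ref{comb}) and the definition of $m_\xi(\nu)$,
\begin{equation}\label{lower}
\pi(B)\ge m\quad\mbox{for every clopen $B$ with $\la(B)\ge1/2$.}
\end{equation}
Also, for every Borel set $B$ and $\delta>0$ there is a clopen $B'$ with
\begin{equation}\label{approx}
\la(B\triangle B')<\delta\quad\mbox{and}\quad
\pi(B')<\int_Bg\,d\la+\delta.
\end{equation}
To see this, remove from $B$ a $\la$-null set carrying the singular part
of $\pi$, and approximate what remains by a clopen set in the measure
$\la+\pi$.

By (\ref{lower}) and (\ref{approx}) we have $\int_Bg\,d\la\ge m$ whenever
$\la(B)>1/2$, and hence also whenever $\la(B)=1/2$. On the other hand, let
$C_i=\{u\in\cantor:u(i)=1\}$. Since $\pi(C_i)=\nu(\si^i(G))$,
$$\frac12\int g\,d\la=\lim_{i\to\infty}\int_{C_i}g\,d\la
\le\limsup_{i\to\infty}\pi(C_i)\le m.$$
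Applying the lower bound to a set and to its complement, we conclude that
$$\int_Bg\,d\la=m\quad\mbox{whenever }\la(B)=1/2.$$

The set $C=\{u:u\res k\in L\}$ has measure greater than $1/2$. So it has a
Borel subset $B$ with $\la(B)>1/2$ and $\int_Bg\,d\la<m+\ep/2$. Take $B'$
as in (\ref{approx}), with $\delta$ smaller than both $\ep/2$ and
$\la(B)-1/2$. Then $B'\cap C$ is clopen, $\la(B'\cap C)>1/2$, and
$\pi(B'\cap C)<m+\ep$. Write $B'\cap C=\{u:u\res k'\in L'\}$ with
$k'\ge k$. The configuration $e'=(\si^0,\dots,\si^{k'-1},L')$ is as
required.
\qed

\begin{lemma}\label{attain}
Let $\nu_j$ $(j\in\om)$ be charges, and suppose that
$m_\xi(\nu_j)=m(\nu_j)$ for all $j$. Then there is $\si\in\strat_\xi$ such
that $\nu_j(\si(G))=m(\nu_j)$ for all $j$.
\end{lemma}

\pf In $M_0$, enumerate $\strat_\xi$ in order type $\om_1$. Closing off
under Lemma \ref{dense}, we find a nonempty countable initial segment
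$\Theta$ of this enumeration with the following property. If $\pp$ is the
partial order of configurations from $\Theta$, then each of the sets
$$\{e\in\pp:\nu_j([e])<m(\nu_j)+2^{-i}\}\qquad(i,j\in\om)$$
is dense in $\pp$. List these sets as $D_l$ $(l\in\om)$. Note that $\pp$
belongs to $M_0$ and is countable there, while the $D_l$ are only known to
lie in $M_1[G]$.

\medskip
{\bf Claim.} There are $\gamma<\om_1$ and a sequence
$\langle q_i:i\in\om\rangle\in M_0$ of locally constant functions
$q_i:2^{\om\times\gamma}\to\pp$ such that $q_{i+1}\le q_i$ pointwise, and
for every $l$ there is $i$ with $q_i(G\res\gamma)\in D_l$.

\pf The functions $h:\om\times\pp\to\pp$ with $h(l,e)\le e$ for all $l$
and $e$ form a Polish space coded in $M_0$. Choose such an $h$ with
$h(l,e)\in D_l$ for all $l$ and $e$. By Fact 3 there are $\gamma<\om_1$
and a Borel map $w\mapsto h_w$ from $2^{\om\times\gamma}$ to this space,
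coded in $M_1$, such that $h=h_{G\res\gamma}$.

Let $\qq$ be the set of locally constant functions from
$2^{\om\times\gamma}$ to $\pp$, ordered pointwise. It is a countable
partial order in $M_0$. For $q\in\qq$ and $l\in\om$ let
$$E_l(q)=\{w:q(w)=h_w(l,e)\mbox{ for some }e\in\pp\}.$$
We check, in $M_1$, that for every $l$ and every rational $\ep>0$ the set
of $q$ for which $E_l(q)$ has measure greater than $1-\ep$ is dense in
$\qq$. Let $q\in\qq$. The Borel function $w\mapsto h_w(l,q(w))$ has
countably many values and is pointwise below $q$. Approximate it
separately on each of the finitely many clopen sets on which $q$ is
constant, using only values below that constant. This gives $q'\le q$ in
$\qq$ which agrees with it outside a set of measure less than $\ep$.

Fix in $M_0$ an enumeration $\langle r_n:n\in\om\rangle$ of $\qq$. Each
$c\in\om^\om$ determines a decreasing sequence in $\qq$: put $q_0=r_0$,
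and let $q_{i+1}=r_{c(i)}$ if $r_{c(i)}\le q_i$, and $q_{i+1}=q_i$
otherwise. For comeager many $c$ this sequence meets all the countably
many dense sets above. Identify $\om^\om$ with a co-countable subset of
$\cantor$ in the usual way. By Fact 2 we can take $c=c_\al$ for some
$\al<\om_1$, and then the sequence belongs to $M_0$.

For each $l$ the set $\bigcup_iE_l(q_i)$ has measure one and is coded in
$M_1$, so it contains $G\res\gamma$. Thus some $q_i(G\res\gamma)$ is of
the form $h(l,e)$, and so belongs to $D_l$. This proves the Claim.
\qed

\medskip
We define $\si$ in $M_0$. Choose $n_0<n_1<\cdots$ such that $q_i$ depends
only on the rows with index less than $n_i$. For $n<n_0$ put
$\si_n(y_0,\dots,y_n)=y_n(\xi)$. Suppose that $n_i\le n<n_{i+1}$. The rows
$y_0,\dots,y_{n-1}$ determine a value $(\si^0,\dots,\si^{k-1},L)$ of
$q_i$. Let $L^-$ consist of the lexicographically first $2^{k-1}$ elements
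of $L$, and put
$$\si_n(y_0,\dots,y_n)=
\chi_{L^-}\bigl(\si^0_n(y_0,\dots,y_n),\dots,
\si^{k-1}_n(y_0,\dots,y_n)\bigr).$$
This function is continuous. The configuration is fixed before the last
row $y_n$ is read. Hence, just as in (\ref{comb}), $\si_n$ is a fair bit
as a function of $y_n$, and it does not depend on $y_n\res\xi$. So
$\si\in\strat_\xi$.

Let $e_i=q_i(G\res\gamma)$. If $n_i\le n<n_{i+1}$ and $n\in\si(G)$, then
$n\in[e_i]$. The sets $[e_i]$ decrease, so $\si(G)\se n_i\su[e_i]$ for
every $i$. Charges vanish on finite sets, and the $e_i$ meet every $D_l$.
Therefore
$$\nu_j(\si(G))\le\inf_i\nu_j([e_i])\le m(\nu_j)$$
for every $j$. The reverse inequality holds because $\si\in\strat_\xi$ and
$m_\xi(\nu_j)=m(\nu_j)$.
\qed

\begin{lemma}\label{outer}
For any charges $\nu_j$ $(j\in\om)$, the set $\bigcap_jT_{\nu_j}$ has
outer measure one.
\end{lemma}

\pf Let $F$ be a Borel set of positive measure. By the zero-one law, the
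set $N$ of reals which have no finite modification in $F$ is null. Take
$\xi$ large enough for Lemma \ref{avoid} and for the hypothesis of Lemma
\ref{attain}. We obtain a point of $\bigcap_jT_{\nu_j}$ outside $N$. Since
each $T_{\nu_j}$ is closed under finite changes, the intersection meets
$F$.
\qed

\medskip
We can now construct $X$. The plan is to attach a point of $A$ to each
point of $T$, coding it in a way that the relevant charges do not notice.

Partition $\om$ into sets $I_j$ with $|I_j|=2^j$, and identify $I_j$ with
the set of binary sequences of length $j$. For $r\in\cantor$ let
$S_r\su\om$ consist of the points $r\res j\in I_j$ $(j\in\om)$. These sets
are almost disjoint, so for every charge $\nu$ the set
$$R_\nu=\{r:\nu(S_r)>0\}$$
is countable. Define $\Phi:\cantor\to\cantor$ by
$$\Phi(z)(j)=\sum_{n\in I_j}z(n)\pmod2 .$$
For $a,r,x\in\cantor$ let $\Psi(a,r,x)$ be the unique $z$ which agrees
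with $x$ outside $S_r$ and satisfies $\Phi(z)=a$. Both maps are
continuous, and $\Phi$ preserves measure. For fixed $r$ the map
$(a,x)\mapsto\Psi(a,r,x)$ preserves measure, and therefore so does $\Psi$.

Since $|T|\le\om_1$, there are at most $2^{\om_1}\cdot\cont=\om_2$ pairs
$(T_\nu,R_\nu)$. List them, allowing repetitions, as $(T^\al,R^\al)$ for
$\al<\om_2$. Take $A$ and $N_\al$ from Lemma \ref{luzin}, and let $X$ be
the set of all points $\Psi(a,r,x)$ such that $a\in A$ and
$$x\in T^\al\mbox{ and }r\notin R^\al\quad
\mbox{for every $\al$ with }a\notin N_\al.$$

To see that $X$ has outer measure one, let $F$ be a Borel set of positive
measure. Then $\Psi^{-1}(F)$ has positive measure. By Fubini's theorem we
can choose $a\in A$ at which its section has positive measure. The set
$J=\{\al:a\notin N_\al\}$ is countable. So we can next choose
$r\notin\bigcup_{\al\in J}R^\al$ such that $\{x:\Psi(a,r,x)\in F\}$ has
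positive measure. By Lemma \ref{outer} this last set contains an $x$
belonging to $T^\al$ for all $\al\in J$. Then $\Psi(a,r,x)\in X\cap F$.

Finally let $\nu$ be a charge, and take $\al$ with
$(T_\nu,R_\nu)=(T^\al,R^\al)$. Suppose that $z\in X$ lies outside the null
set $\Phi^{-1}(N_\al)$. Write $z=\Psi(a,r,x)$ as in the definition of $X$.
Then $a=\Phi(z)\notin N_\al$, so $x\in T_\nu$ and $\nu(S_r)=0$. Hence
$$\nu(z)=\nu(x)=m(\nu).$$
If $\nu$ is an ultrafilter, then $m(\nu)=0$, because $\strat_\xi$ contains
$\langle1-\si_n:n\in\om\rangle$ whenever it contains $\si$.
\qed

\bigskip
{\bf Proof of Theorem \ref{cons}.}
Regard $X$ as a subset of $\ell^\infty$. Each bounded linear functional on
$\ell^\infty$ can be written as $\nu_1+\nu_2$, where $\nu_1\in\ell^1$ and
$\nu_2$ is a linear combination of two charges. On $X$ the first term is a
Borel function and the second is constant almost everywhere. So every such
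functional is measurable on $X$.

(i) Restrict to $X$ all positive functionals of norm one. They form a
convex set, which is pointwise compact by Alaoglu's theorem. It contains
the coordinate functions $x\mapsto x(n)$, any two of which differ by 1 on
a set of measure $1/2$. So it is not compact for convergence in measure.

(ii) Let $f(x,y)=1$ if $x$ belongs to the ultrafilter $y$, and $f(x,y)=0$
otherwise. The sections are as required. Let $\nu(x)$ be the limit of
$|x\cap n|/n$ along a fixed nonprincipal ultrafilter. This charge defines
a Radon probability measure on $\beta\om$ which vanishes on $\om$. By the
strong law of large numbers, $\int f_x\,dy=\nu(x)=1/2$ for almost every
$x$. But $\int f^y\,dx=0$ for every $y\notin\om$. By Fubini's theorem $f$
is not measurable.

(iii) The inclusion of $X$ in $\ell^\infty$ is bounded and scalarly
measurable. If it had a Pettis integral $v$ over $X$, then every
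coordinate of $v$ would be $1/2$. The limit along a nonprincipal
ultrafilter would then take the value $1/2$ at $v$, although it vanishes
almost everywhere on $X$.

(iv) The set $X\times X$ has outer measure one in
$\cantor\times\cantor$. Let $\psi(x,x')=x-x'\in\ell^\infty$. For a
measurable set $E\su X\times X$ define
$$v_E(n)=\int_E\bigl(x(n)-x'(n)\bigr).$$
The integrands are orthogonal and uniformly bounded, so $v_E(n)\to0$.
Write a functional as $\nu_1+\nu_2$ as above. Then $\nu_2(v_E)=0$ and
$\nu_2\circ\psi=0$ almost everywhere. Also
$\nu_1(v_E)=\int_E\nu_1\circ\psi$ by dominated convergence. Thus $v_E$ is
the Pettis integral of $\psi$ over $E$. For $E=\{(x,x'):x(n)=1\}$ it is
one quarter of the $n$th unit vector. So the range of the integral is not
totally bounded.
\qed

\bigskip
{\bf Proof of Theorem \ref{pos}.}
We use the following fact; compare \cite{bs}. Under our hypothesis, for
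any finite Borel measure on a Cantor space, the union of fewer than
$\cont$ closed null sets is null. Indeed, fix $\ep>0$, and consider the
sequences $\langle C_i:i\in\om\rangle$ of clopen sets such that $C_i$ has
measure less than $\ep2^{-i}$. They form a product of countable discrete
spaces. For each closed null set, the sequences in which some $C_i$ covers
it form a dense open set. Fewer than $\cont$ dense open sets have a common
point, and this gives a cover of measure at most $2\ep$.

Let $\langle f_n:n\in\om\rangle$ be a sequence in a pointwise compact set
of measurable functions on $X$. It is enough to find a subsequence which
converges almost everywhere, since its limit will agree almost everywhere
with a pointwise cluster point. Composing with $\arctan$, we may assume
that the functions are uniformly bounded.

For infinite $b\su\om$ let $u_b=\limsup_{n\in b}f_n$ and
$v_b=\liminf_{n\in b}f_n$. A diagonal argument gives $b$ such that the
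integral of $u_b-v_b$ cannot be decreased by shrinking $b$. Then
$u_d=u_b$ and $v_d=v_b$ almost everywhere, for every infinite $d\su b$. If
$u_b=v_b$ almost everywhere we are done. Otherwise there are $s<t$ and a
measurable $E\su X$ of positive measure on which $v_b<s<t<u_b$. For
$x\in E$ put
$$p(x)=\{n\in b:f_n(x)<s\},\qquad q(x)=\{n\in b:f_n(x)>t\}.$$
For infinite $d\su b$, let $Z_d$ be the set of $x\in E$ for which
$p(x)\cap d$ or $q(x)\cap d$ is finite. This set is null. It is the
preimage under $(p,q)$ of an $F_\si$ subset of $\cantor\times\cantor$. By
the fact above, applied to the image measure, the union of fewer than
$\cont$ of the sets $Z_d$ is null.

List the relatively Borel subsets of $E$ of positive measure as $F_\al$
$(\al<\cont)$. By the last paragraph we can choose $x_\al,y_\al\in F_\al$
recursively so that all finite intersections of the sets $p(x_\al)$ and
$q(y_\al)$ are infinite. Let $f$ be the limit of the $f_n$ along a
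nonprincipal ultrafilter containing all these sets. Then $f$ is
measurable, and $f(x_\al)\le s$ and $f(y_\al)\ge t$ for every $\al$. One
of the sets $E\cap\{f>s\}$ and $E\cap\{f<t\}$ has positive measure, and so
contains some $F_\al$. This is a contradiction.
\qed

\bigskip
{\bf Proof of Theorem \ref{fub}.}
Work in $M_1[G]$ with $\kappa=\om_2$, and pass freely between $\cantor$
and $[0,1]$. We use two known equivalences. By Freiling \cite{fre} (see
the final remarks of \cite{lm}), (i) fails if and only if some
$H\su[0,1]^2$ has all its horizontal sections null and all its vertical
sections of measure one. By \cite[Lemma 7]{lm}, (ii) holds if and only if
some $H\su\rr^2$ has all its horizontal sections null, while the set of
$x$ for which $\rr\se H_x$ is null has positive outer measure.

For (i), note that by Fact 3 a null set contains only countably many
columns of $G$. So the first $\om_1$ columns form a set $Z$ which is not
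null, and no $\om_1$ null sets cover all the columns. If every $H_x$ has
measure one, there is therefore a point $y\in\bigcap_{x\in Z}H_x$. Then
$H^y$ contains $Z$ and is not null.

For (ii), list $\rr$ as $\{y_\al:\al<\om_2\}$ without repetitions. Take
$A$ and $N_\al$ from Lemma \ref{luzin}, and put
$$H=\{(a,y_\al):\al<\om_2,\ a\in A\cap N_\al\}.$$
Each horizontal section of $H$ is null, and $\rr\se H_a$ is countable for
every $a\in A$.
\qed

\bigskip
{\bf Remarks.} The proof of Theorem \ref{main} works equally well if the
number of Cohen reals is any cardinal $\theta$ with
$\theta^{\om_1}=\theta$. So the continuum can be arbitrarily large.

Parts (i) and (iv) of Theorem \ref{cons} cannot hold for Lebesgue measure
on the whole interval, by Fremlin's theorem and by a theorem of Stegall
(see \cite{ft}). We have not been able to decide whether the analogues of
(ii) and (iii) can hold there. In other words, we do not know whether ZFC
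proves Lebesgue's theorem on $[0,1]\times K$ for every separable compact
space $K$ with a Radon probability measure. Nor do we know whether it
proves that every bounded scalarly measurable function from $[0,1]$ to
$\ell^\infty$ is Pettis integrable. For the background to these questions
see \cite{t84} and \cite{sf}.

\bigskip

\end{document}
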